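\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{xtheorem}{Theorem}
\newtheorem*{xconjecture}{Conjecture}

\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[A short proof of Mine's universality theorem]
{A short proof of Mine's universality theorem for the Hurwitz zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mine proved a weak form of universality for Hurwitz zeta-functions with
algebraic irrational parameters. We give a short proof of his theorem, based on
one weighted second moment and on the theorems of Mergelyan and Plancherel. It
treats all real parameters at once, with a uniform lower bound for the density
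of approximating shifts.
\end{abstract}

\maketitle

\section{Introduction and statements of results}\label{sec:1}
Write $s=\sigma+it$. For $\alpha>0$, the Hurwitz zeta-function is the
meromorphic continuation of
\[
\zeta(s,\alpha)=\sum_{n=0}^{\infty}(n+\alpha)^{-s}\qquad(\sigma>1).
\]
Let $D$ be the strip $1/2<\sigma<1$, and let $\mathcal{A}$ be the set of
algebraic irrational numbers in $(0,1)$. We call a pair $(K,f)$
\emph{admissible} if $K\subset D$ is compact, $\mathbb{C}\setminus K$ is
connected, and $f:K\to\mathbb{C}$ is continuous, and holomorphic at the interior
points of $K$. For such a pair and $\epsilon>0$, put
\[
d(\alpha;K,f,\epsilon)=\liminf_{T\to\infty}\frac1T\meas
\Big\{\tau\in[0,T]~\Big|~\sup_{s\in K}|\zeta(s+i\tau,\alpha)-f(s)|<\epsilon\Big\},
\]
where $\meas$ is Lebesgue measure. The following problem goes back to
\cite{Gonek}.

\begin{xconjecture}[Gonek]
If $\alpha\in\mathcal{A}$, then $d(\alpha;K,f,\epsilon)>0$ for all admissible
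$(K,f)$ and all $\epsilon>0$.
\end{xconjecture}

Mine \cite[Theorem 1.4]{Mine} obtained this inequality apart from finitely many
parameters, which may depend on the approximation problem.

\begin{xtheorem}[Mine]\label{thm:Mine}
Given $0<c<1$, an admissible pair $(K,f)$ and $\epsilon>0$, there are $\rho>0$
and a finite set $\mathcal{E}\subset\mathcal{A}$ such that
$d(\alpha;K,f,\epsilon)>0$ whenever $\alpha\in\mathcal{A}\setminus\mathcal{E}$
and $|\alpha-c|\leq\rho$.
\end{xtheorem}

The aim of this paper is a simple and self-contained proof of
Theorem \ref{thm:Mine}.

\subsection{Universality theorems}
Voronin \cite{Voronin} discovered the universality of the Riemann
zeta-function. Bagchi \cite{Bagchi} and Gonek \cite{Gonek} showed that
$d(\alpha;K,f,\epsilon)$ is always positive if $\alpha\in(0,1)$ is
transcendental, or is rational and different from $1/2$. The first case uses the
multiplicative independence of the numbers $n+\alpha$, and the second uses
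Dirichlet $L$-functions. Neither tool applies to a general
$\alpha\in\mathcal{A}$. (A solution was announced in the preprint
\cite{Righetti}, but the later papers \cite{Andersson,Mine,SS} treat the
conjecture as open.)

For $\alpha\in\mathcal{A}$, Sourmelidis and Steuding \cite{SS} proved an
effective approximation theorem on small discs near the line $\sigma=1$, with a
restriction on the degree of $\alpha$ and finitely many exceptions. Andersson
\cite{Andersson} proved a universality theorem in $\sigma>1$, with a rescaled
variable, for every $\alpha\in\mathcal{A}$. Theorem \ref{thm:Mine} differs from
both in allowing any admissible pair in $D$.

\subsection{Statements of results}
We prove Theorem \ref{thm:Mine} in the following form.

\begin{theorem}\label{thm:main}
Given $c>0$, an admissible pair $(K,f)$ and $\epsilon>0$, there are
$\rho\in(0,c)$, $\kappa>0$ and a finite set $\mathcal{E}$ of algebraic numbers
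such that
\[
d(\alpha;K,f,\epsilon)\geq\kappa
\]
for every real $\alpha\notin\mathcal{E}$ with $|\alpha-c|\leq\rho$.
\end{theorem}

Theorem \ref{thm:Mine} follows on replacing $\mathcal{E}$ by
$\mathcal{E}\cap\mathcal{A}$, and the choice $\alpha=c$ recovers the
transcendental case of the Bagchi--Gonek theorem. As in \cite{Mine}, the set
$\mathcal{E}$ depends on $K,f,\epsilon$, so Gonek's conjecture does not follow.

Let $N_\alpha(\sigma',\sigma'',T)$ count the zeros of $\zeta(s,\alpha)$ with
$\sigma'\leq\sigma\leq\sigma''$ and $0\leq t\leq T$. The next statement contains
Theorems 1, 2 and 1.6 of \cite{Mine}.

\begin{corollary}\label{cor}
Let $I\subset(0,\infty)$ be a compact interval, let $(K,f)$ be admissible, and
let $\epsilon>0$.
\begin{itemize}
\item[(i)] There is $\kappa>0$ such that $d(\alpha;K,f,\epsilon)\geq\kappa$ for
all but finitely many $\alpha\in I$.
\item[(ii)] If $\alpha_k\to\alpha>0$ and $\alpha_k\neq\alpha$ for all $k$, then
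$d(\alpha_k;K,f,\epsilon)>0$ for all large $k$.
\item[(iii)] If $1/2<\sigma'<\sigma''<1$, then
$N_\alpha(\sigma',\sigma'',T)\gg T$ as $T\to\infty$ for all but finitely many
$\alpha\in I$.
\end{itemize}
\end{corollary}

By (ii), the sequence in \cite[Theorem 1]{Mine} can be chosen independently of
$K$ and $f$, for example as $\alpha_k=k\alpha/(k+1)$.

\subsection{Key ideas for the proof}
We construct a bounded weight on the shifts $\tau$ for which
$\zeta(s+i\tau,\alpha)$ is close to the target in mean square. Three features
are taken from \cite{Mine}: we approximate at the parameter $c$ and pass to
$\alpha$ by continuity, we truncate the series a second time once the weight is
fixed, and we discard the $\alpha$ that satisfy one of finitely many
multiplicative relations. Weights on a torus and such exceptional sets also occur
in \cite{SS}. The proof is shortened by two changes.

The first concerns approximation by Dirichlet polynomials with bounded
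coefficients. In \cite{Mine}, following Bagchi, it is proved by contradiction,
using Hahn--Banach separation in a Bergman space and two theorems on entire
functions of exponential type. We make the coefficients constant on blocks whose
endpoints form a geometric progression of ratio $q$. Up to a fixed factor and a
small error, the Dirichlet polynomial is then an ordinary polynomial in
$q^{1-s}$, which Mergelyan's theorem supplies. Its coefficients are small because
we also require it to be small on a disc. This last device is familiar from
universal Taylor series \cite{CP}. Andersson \cite{Andersson} has also constructed
coefficients directly, in his rescaled setting, from Mergelyan's theorem and a
discretized Laplace integral.

The second concerns the weight. In \cite{Mine}, the coefficients are rounded to
the unit circle, the phases are confined to short arcs around them, and the arcs
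are smoothed with Beurling--Selberg functions. However, a second moment of
independent phases depends only on their means. It is therefore enough that the
$n$-th phase has the $n$-th coefficient as its \emph{mean}. A Riesz product
achieves this, together with Fej\'er kernels for the first few phases. (Products
of Fej\'er kernels were used as weights by Bohr and Jessen \cite{BJ} to prove
Kronecker's theorem.) The weight is a trigonometric polynomial, so the main term
is computed exactly. No rounding, smoothing, algebraic number theory or limit
theorem in a function space is needed.

\subsection{Organization of the paper}
Section \ref{sec:2} bounds the tail of $\zeta(s,\alpha)$, and
Section \ref{sec:3} constructs the Dirichlet polynomial.
Theorem \ref{thm:main} is proved in Section \ref{sec:4}, and
Corollary \ref{cor} in Section \ref{sec:5}.

Throughout, we fix a rectangle
\[
R=\{s\mid\sigma_1\leq\sigma\leq\sigma_2,\ |t|\leq h\}\subset D
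\]
whose interior contains $K$. We write $\|g\|^2$ for the average of $|g(s)|^2$
over $\partial R$ with respect to arc length. This norm comes from an inner
product, and $\|g\|\leq\sup_R|g|$. By Cauchy's formula, there is $C_K>0$ such that
\begin{equation}\label{eq:Cauchy}
\sup_K|g|\leq C_K\|g\|
\end{equation}
for all $g$ holomorphic on $D$. We also write
$\mathbf{E}_T[\,\cdot\,]=\frac1T\int_0^T(\,\cdot\,)\,d\tau$.

\section{Mean square estimate for the tail}\label{sec:2}
Removing the first $L$ terms from $\zeta(s,\alpha)$ leaves $\zeta(s,L+\alpha)$.
The following bound for this tail is classical. For completeness we prove it, by
the Plancherel argument behind Gallagher's lemma \cite{Gallagher}.

\begin{proposition}\label{prop:tail}
There is $C_R>0$, depending only on $R$, such that for all $x\geq1$
\[
\limsup_{T\to\infty}\mathbf{E}_T\big[\|\zeta(s+i\tau,x)\|^2\big]
\leq C_R\,x^{1-2\sigma_1}.
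\]
\end{proposition}

\begin{proof}
Let $A(u)$ count the integers $n\geq0$ with $n+x\leq u$. For $\sigma>1$, partial
summation gives
\[
\frac{\zeta(s,x)}{s}=\int_x^\infty(A(u)-u)u^{-s-1}\,du+\frac{x^{1-s}}{s-1}.
\]
As $A(u)-u$ is bounded, this continues to $\sigma>0$. For $0<\sigma<1$ the last
term is $-\int_0^xu^{-s}\,du$, so that
$\zeta(s,x)/s=\int_0^\infty(A(u)-u)u^{-s-1}\,du$.
Let $V\geq x$, $\lambda=1+1/V$ and $a(u)=A(\lambda u)-A(u)$. Substituting
$\lambda u$ for $u$ and subtracting, we obtain
\begin{equation}\label{eq:Mellin}
\zeta(s,x)\,\frac{\lambda^s-1}{s}
=\int_0^\infty\Big(a(u)-\frac uV\Big)u^{-s-1}\,du\qquad(0<\sigma<1).
\end{equation}
For $|t|\leq V$, the real part of $(\lambda^s-1)/s$ is
$\int_1^\lambda v^{\sigma-1}\cos(t\log v)\,dv\geq1/(4V)$, since both factors of
the integrand are at least $1/2$. Moreover, $a(u)\in\{0,1\}$ for $u\leq V$, and
$|a(u)-u/V|\leq1$ for $u>V$. In both cases
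$(a(u)-u/V)^2\leq a(u)+\min\{1,u/V\}^2$. Plancherel's theorem, applied to
\eqref{eq:Mellin} in the variable $\log u$, now yields
\begin{align*}
\frac1{V^2}\int_{-V}^{V}|\zeta(\sigma+it,x)|^2\,dt
&\ll\int_0^\infty\big(a(u)+\min\{1,u/V\}^2\big)u^{-2\sigma-1}\,du\\
&=\frac{\lambda^{2\sigma}-1}{2\sigma}\sum_{n=0}^\infty(n+x)^{-2\sigma}
+\frac{V^{-2\sigma}}{2\sigma(1-\sigma)}
\ll\frac{x^{1-2\sigma_1}}{V}
\end{align*}
for $\sigma_1\leq\sigma\leq\sigma_2$, with constants depending only on $R$. If
$T\geq\max\{x,h\}$, the choice $V=2T$ gives
$\mathbf{E}_T[|\zeta(s+i\tau,x)|^2]\ll x^{1-2\sigma_1}$ uniformly for $s\in R$.
Averaging over $\partial R$ finishes the proof.
\end{proof}

\section{Approximation by Dirichlet polynomials}\label{sec:3}
We use the following form of Mergelyan's theorem; see
\cite[Theorem 20.5]{Rudin}.

\begin{lemma}[Mergelyan theorem]\label{lem:Mergelyan}
If $X\subset\mathbb{C}$ is compact and $\mathbb{C}\setminus X$ is connected, then
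every function continuous on $X$ and holomorphic in its interior is a uniform
limit of polynomials on $X$.
\end{lemma}

\begin{proposition}\label{prop:approx}
Let $g$ be entire, let $c,\delta>0$, and let $M\geq1$ be an integer. There are an
integer $N>M$ and complex numbers $b_M,\ldots,b_{N-1}$ with $|b_n|\leq1/2$ and
\[
\sup_{s\in R}\bigg|\sum_{M\leq n<N}\frac{b_n}{(n+c)^s}-g(s)\bigg|<\delta.
\]
\end{proposition}

\begin{proof}
Put $q=e^{1/h}$ and $x_k=(M+c)q^k$. The integers $n\geq M$ are partitioned into
the blocks $I_k=\{n\mid x_k\leq n+c<x_{k+1}\}$, $k\geq0$. The number of integers
in an interval differs from its length by at most $1$. Hence partial summation
gives, for $s\in R$,
\begin{equation}\label{eq:block}
\bigg|\sum_{n\in I_k}(n+c)^{-s}-\int_{x_k}^{x_{k+1}}u^{-s}\,du\bigg|
\leq1+|s|\int_1^\infty u^{-\sigma-1}\,du\leq1+2|s|.
\end{equation}
The integral on the left equals $\varphi(s)w^k$, where
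\[
w=q^{1-s},\qquad\varphi(s)=x_0^{1-s}\,\frac{q^{1-s}-1}{1-s}.
\]
Note that $\varphi$ has no zeros in $\sigma<1$. The map $s\mapsto w$ sends $R$
onto the annular sector
\[
S=\{w\mid q^{1-\sigma_2}\leq|w|\leq q^{1-\sigma_1},\ |\arg w|\leq1\},
\]
and has the holomorphic inverse $s=1-h\log w$.

Since $\sigma_2<1$, we can fix $r$ with $1<r<q^{1-\sigma_2}$. The disc
$|w|\leq r$ is disjoint from $S$, and their union has connected complement. For
any $\gamma\in(0,1/2]$, Lemma \ref{lem:Mergelyan} therefore provides a polynomial
$Q(w)=\sum_{k=0}^Ja_kw^k$ with
\[
|Q(w)|\leq\gamma\quad(|w|\leq r),\qquad
\bigg|Q(q^{1-s})-\frac{g(s)}{\varphi(s)}\bigg|\leq\gamma\quad(s\in R).
\]
By the first inequality and Cauchy's estimate, $|a_k|\leq\gamma r^{-k}\leq1/2$.
Write $I_0\cup\cdots\cup I_J=\{M,\ldots,N-1\}$, and set $b_n=a_k$ for $n\in I_k$.
Then \eqref{eq:block} shows that, on $R$,
\[
\sum_{M\leq n<N}\frac{b_n}{(n+c)^s}
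=\varphi(s)Q(q^{1-s})+O\bigg(\sum_{k=0}^J|a_k|\bigg)=g(s)+O(\gamma).
\]
The implied constants depend only on $R,r,c,M$, so a small enough $\gamma$ gives
the assertion.
\end{proof}

\section{Proof of the main result}\label{sec:4}
Let $c,K,f,\epsilon$ be as in Theorem \ref{thm:main}. By
Lemma \ref{lem:Mergelyan}, choose a polynomial $p$ with
$\sup_K|f-p|<\epsilon/2$. Put
\[
\eta=\Big(\frac{\epsilon}{8C_K}\Big)^2,\qquad
G_\alpha(\tau)=\|\zeta(s+i\tau,\alpha)-p(s)\|^2.
\]
By \eqref{eq:Cauchy}, the inequality $G_\alpha(\tau)<16\eta$ implies
$\sup_{s\in K}|\zeta(s+i\tau,\alpha)-f(s)|<\epsilon$. We shall bound the density
of these $\tau$ from below.

\subsection{Construction of the weight}
The series $\sum_n\|(n+c)^{-s}\|^2$ converges because $\sigma_1>1/2$. Choose an
integer $M\geq1$, and then $b=1-1/H$ with an integer $H\geq2$, such that
\[
\sum_{n\geq M}\|(n+c)^{-s}\|^2<\eta,\qquad
(1-b^2)\sum_{0\leq n<M}\|(n+c)^{-s}\|^2<\eta.
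\]
Set $b_n=b$ for $0\leq n<M$. Take $N$ and $b_M,\ldots,b_{N-1}$ from
Proposition \ref{prop:approx}, applied with $\delta=\sqrt\eta$ and
$g(s)=p(s)-b\sum_{0\leq n<M}(n+c)^{-s}$. Set $b_n=0$ for $n\geq N$. Then
\begin{equation}\label{eq:choice}
\bigg\|\sum_{n=0}^{N-1}\frac{b_n}{(n+c)^s}-p(s)\bigg\|^2
+\sum_{n=0}^\infty(1-|b_n|^2)\|(n+c)^{-s}\|^2<3\eta.
\end{equation}

For $|z|=1$, define
\[
P_n(z)=
\begin{cases}
H^{-1}|1+z+\cdots+z^{H-1}|^2&\text{if $0\leq n<M$},\\
1+\overline{b_n}z+b_nz^{-1}&\text{if $n\geq M$}.
\end{cases}
\]
Each $P_n$ is a non-negative trigonometric polynomial of degree at most $H-1$.
Its constant term is $1$, and its coefficient of $z^{-1}$ is $b_n$. Also $P_n=1$
for $n\geq N$. Put $B=H^M2^{N-M}$, and choose an integer $L\geq N$ with
\begin{equation}\label{eq:L}
BC_RL^{1-2\sigma_1}<\eta.
\end{equation}
Let $\mathbf{m}$ be the Haar probability measure on the torus of points
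$\underline z=(z_0,\ldots,z_{L-1})$ with all $|z_n|=1$. Our weight is
\[
W(\underline z)=\prod_{n=0}^{L-1}P_n(z_n),\qquad\text{so that}\qquad
0\leq W\leq B,\quad\int W\,d\mathbf{m}=1.
\]

\subsection{A weighted square mean value}
For $\alpha>0$, let
\[
F_\alpha(\underline z)
=\bigg\|\sum_{n=0}^{L-1}\frac{z_n}{(n+\alpha)^s}-p(s)\bigg\|^2.
\]
Under the probability measure $W\,d\mathbf{m}$, the coordinates $z_n$ are
independent, with means $b_n$ and variances $1-|b_n|^2$. If we write
$z_n=b_n+(z_n-b_n)$ and expand the square, the cross terms integrate to zero.
Thus
\[
\int WF_\alpha\,d\mathbf{m}
=\bigg\|\sum_{n=0}^{N-1}\frac{b_n}{(n+\alpha)^s}-p(s)\bigg\|^2
+\sum_{n=0}^{L-1}(1-|b_n|^2)\|(n+\alpha)^{-s}\|^2.
\]
The right-hand side is continuous in $\alpha$. By \eqref{eq:choice}, there is
$\rho\in(0,c)$ such that
\begin{equation}\label{eq:torus}
\int WF_\alpha\,d\mathbf{m}<3\eta\qquad\text{for $|\alpha-c|\leq\rho$}.
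\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\mathcal{E}$ be the set of $\alpha>0$ such that
\begin{equation}\label{eq:relation}
\prod_{n=0}^{L-1}(n+\alpha)^{m_n}=1
\end{equation}
for some integers $m_0,\ldots,m_{L-1}\in[-H,H]$, not all zero. Each of these
finitely many products is a rational function of $\alpha$ over $\mathbb{Q}$. It
is not constant, since it has a zero or a pole at $-n$ when $m_n\neq0$. Hence
$\mathcal{E}$ is a finite set of algebraic numbers. All choices so far depend
only on $c,K,f,\epsilon$.

Now fix $\alpha\notin\mathcal{E}$ with $|\alpha-c|\leq\rho$, and put
$\underline z(\tau)=((n+\alpha)^{-i\tau})_{0\leq n<L}$. As $F_\alpha$ is a
trigonometric polynomial of degree at most $1$ in each variable, both $W$ and
$WF_\alpha$ are linear combinations of monomials $\prod_nz_n^{m_n}$ with
$|m_n|\leq H$. At $\underline z(\tau)$, a non-constant monomial of this kind
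equals $y^{-i\tau}$, where $y>0$ is the product in \eqref{eq:relation}. Since
$y\neq1$, we have $\mathbf{E}_T[y^{-i\tau}]\to0$. Only the constant terms remain
as $T\to\infty$, that is,
\begin{equation}\label{eq:means}
\mathbf{E}_T[W(\underline z(\tau))]\to1,\qquad
\mathbf{E}_T[(WF_\alpha)(\underline z(\tau))]\to\int WF_\alpha\,d\mathbf{m}.
\end{equation}

Splitting off the first $L$ terms of $\zeta(s+i\tau,\alpha)$ gives
\[
G_\alpha(\tau)\leq2F_\alpha(\underline z(\tau))+2\|\zeta(s+i\tau,L+\alpha)\|^2.
\]
We multiply by $W(\underline z(\tau))$ and average. For the first term we use
\eqref{eq:torus} and \eqref{eq:means}. For the second we use $W\leq B$,
Proposition \ref{prop:tail} and \eqref{eq:L}. The result is
\begin{equation}\label{eq:moment}
\limsup_{T\to\infty}\mathbf{E}_T[W(\underline z(\tau))G_\alpha(\tau)]
\leq6\eta+2\eta=8\eta.
\end{equation}
Finally, $0\leq W\leq B$ implies, for every $\tau$,
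\[
B\cdot\mathbf{1}_{\{G_\alpha<16\eta\}}(\tau)
\geq W(\underline z(\tau))\Big(1-\frac{G_\alpha(\tau)}{16\eta}\Big).
\]
Averaging this and using \eqref{eq:means} and \eqref{eq:moment}, we find that
$B\,d(\alpha;K,f,\epsilon)\geq1-8/16$. The theorem follows with
$\kappa=1/(2B)$. \qed

\section{Consequences of the main result}\label{sec:5}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Cover $I$ by finitely many of the intervals $(c-\rho,c+\rho)$ given by
Theorem \ref{thm:main}. Take the union of their exceptional sets and the least of
their constants $\kappa$.

(ii) Apply Theorem \ref{thm:main} with $c=\alpha$. For large $k$, the number
$\alpha_k$ lies within $\rho$ of $\alpha$ and outside the finite set
$\mathcal{E}$.

(iii) Put $\sigma_0=(\sigma'+\sigma'')/2$ and $r=(\sigma''-\sigma')/2$. Apply (i)
with $K=\{s\mid|s-\sigma_0|\leq r\}$, $f(s)=s-\sigma_0$ and $\epsilon=r$. If
$\sup_{s\in K}|\zeta(s+i\tau,\alpha)-f(s)|<r$, then Rouch\'e's theorem gives a
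zero of $\zeta(s,\alpha)$ within distance $r$ of $\sigma_0+i\tau$. When
$r\leq\tau\leq T-r$, this zero is counted by $N_\alpha(\sigma',\sigma'',T)$. The
approximating shifts in $[0,T]$ therefore have measure at most
$2r(N_\alpha(\sigma',\sigma'',T)+1)$. Hence
\[
\liminf_{T\to\infty}\frac{N_\alpha(\sigma',\sigma'',T)}{T}\geq\frac{\kappa}{2r}
\]
for all but finitely many $\alpha\in I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andersson}
J.~Andersson, \emph{Universality of the Hurwitz zeta-function on the half plane
of absolute convergence}, preprint (2020), arXiv:2008.04709.

\bibitem{Bagchi}
B.~Bagchi, \emph{The statistical behaviour and universality properties of the
Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian
Statistical Institute, Calcutta, 1981.

\bibitem{BJ}
H.~Bohr and B.~Jessen, \emph{One more proof of Kronecker's theorem}, J. London
Math. Soc. \textbf{7} (1932), 274--275.

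\bibitem{CP}
C.~K. Chui and M.~N. Parnes, \emph{Approximation by overconvergence of a power
series}, J. Math. Anal. Appl. \textbf{36} (1971), 693--696.

\bibitem{Gallagher}
P.~X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent.
Math. \textbf{11} (1970), 329--339.

\bibitem{Gonek}
S.~M. Gonek, \emph{Analytic properties of zeta and $L$-functions}, Ph.D. thesis,
University of Michigan, 1979.

\bibitem{Mine}
M.~Mine, \emph{New developments toward the Gonek Conjecture on the Hurwitz
zeta-function}, arXiv:2305.01262.

\bibitem{Righetti}
M.~Righetti, \emph{A note on the universality of Hurwitz-Lerch zeta functions},
preprint (2016), arXiv:1612.00726.

\bibitem{Rudin}
W.~Rudin, \emph{Real and complex analysis}, third ed., McGraw-Hill, New York,
1987.

\bibitem{SS}
A.~Sourmelidis and J.~Steuding, \emph{On the value-distribution of Hurwitz
zeta-functions with algebraic parameter}, Constr. Approx. \textbf{55} (2022),
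829--860; arXiv:1807.04124.

\bibitem{Voronin}
S.~M. Voronin, \emph{A theorem on the ``universality'' of the Riemann
zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 475--486.

\end{thebibliography}

\end{document}
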